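# Sharp Regret Bounds for Dynamic Matching with Abandonments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a matching market in which agents of $n$ types arrive at total rate $s$ and abandon if they wait too long. For two-way matches and exponential patience, He, Wei and Xu (2026) proved that a longest-queue policy has time-average regret $O((n/\varepsilon)\log(n/\varepsilon))$ against a fluid benchmark, where $\varepsilon$ is the general position gap. We show that its regret is at most
$$12\,\tilde r_{\max}\min\{\eta\sqrt n/\varepsilon,\ \sqrt{n\eta s},\ s\},$$
where $\tilde r_{\max}$ is the largest adjusted reward and $\eta$ is the largest abandonment rate plus the reciprocal of the horizon. A lower bound for all policies shows that this order is optimal. In every instance without a positive gap, all policies have regret $\Omega(\sqrt s)$. We then remove both modeling restrictions. The sharp order persists for matches of bounded size and for patience that is new better than used in expectation. For general patience distributions with regular densities, long-run regret is $O(1)$ for almost all arrival rates and $O(\sqrt s)$ for all of them.

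## 1. Introduction

A platform that matches impatient agents must decide how many of them to keep waiting. A larger inventory allows better matches, but it raises holding costs and the number of agents who leave unmatched. Kidney exchanges and ride-sharing services both face this choice.

One line of work seeks guarantees that hold in markets of any size (Collina et al. 2020, Aouad and Sarıtaç 2022). Arnosti et al. (2026) obtained the optimal competitive ratio $1/2$ against an omniscient benchmark. Yan and Varma (2026) showed that approximating the optimal value within a small relative error is NP-hard. Near-optimal guarantees therefore call for more structure.

The high-volume regime, in which all arrival rates are multiplied by $s$, supplies such structure. Aveklouris et al. (2025) proved long-run asymptotic optimality of discrete-review policies in bipartite markets with general patience. He, Wei and Xu (2026), henceforth HWX, gave explicit rates for two-way matching with exponential patience. Their longest-queue policy has regret $O((n/\varepsilon)\log(n/\varepsilon))$ per unit time under a general position gap (GPG) $\varepsilon>0$, and $O(\sqrt s)$ otherwise. They give no lower bound. For a single match type, Kohlenberg and Gurvich (2025) determined how the cost of impatience scales.

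Without abandonment, the order $1/\varepsilon$ is known to be optimal, and degenerate instances can force square-root regret (Kerimov et al. 2024). The order $1/\varepsilon$ is attained by several policies (Wei et al. 2023, Gupta 2024, Kerimov et al. 2025, 2026). To our knowledge, the optimal dependence on $n$ has not been determined even in that setting.

We find the optimal order of regret in the model of HWX, jointly in the number of types, the gap, the market size, the abandonment rate and the horizon. The upper bound improves theirs by a factor of order $\sqrt n\log(n/\varepsilon)$, and the lower bound applies to every policy. We also show that GPG is necessary for bounded regret in every instance. We then extend the $1-O(1/s)$ approximation ratio to multi-way matches and non-exponential patience. For fully general patience, this last guarantee is a long-run one.

The upper bound follows the drift approach of Kerimov et al. (2025) and HWX, but reads the drift from a feasible direction of the dual. A smoothed version of Hajek's (1982) exponential Lyapunov function then removes the logarithm. The lower bound uses many balanced pairs that share a small supply of flexible partners.

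Our extensions use the virtual matches of Nazari and Stolyar (2019), the sum-of-squares rule of Gupta (2024), and the splitting of a class by offered wait due to Bassamboo and Randhawa (2016) and Bassamboo et al. (2023). Bassamboo and Randhawa (2010) showed that the fluid model of a single overloaded queue is accurate to $O(1)$. We prove an estimate of that kind for queues whose service is driven by the rest of a matching network.

## 2. Model Setup

There are $n$ agent types and $d$ match types, described by $M\in\{0,1\}^{n\times d}$. A match of type $m$ uses one agent of each type $i$ with $M_{im}=1$ and earns $r_m\ge0$. Each match uses at most $k$ agents, where $k\ge2$, and each agent type belongs to some match type.

The market starts empty. Type-$i$ agents arrive in independent Poisson processes of rates $s\lambda_i$, where $s\ge1$, $\lambda_i>0$ and $\sum_i\lambda_i=1$. Each agent has an independent patience time $\tau$. For type $i$ it has distribution function $G_i$, survival function $\bar G_i$, finite mean $1/\theta_i$ and a bounded density $g_i$. Put $\bar\theta=\max_i\sup_w g_i(w)$. A type-$i$ agent costs $c_i\ge0$ per unit of waiting time, and a further $\gamma_i\ge0$ if it abandons.

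A policy is nonanticipating and does not see patience times in advance. It may randomize, act at any time, and choose which agents to match. Matching stops at time $T$, and the remaining agents stay until they abandon. The net value $F^\pi(T)$ is the total reward minus the total cost of all agents who arrive by time $T$.

Let $A(t)$, $B(t)$ and $X(t)$ count arrivals, abandonments and matches, and let $q(t)$ be the queue-length vector. Then
$$A(t)=MX(t)+B(t)+q(t).\tag{1}$$

The **base model** is the case in which every match uses two agents and patience is exponential. There $\bar\theta=\max_i\theta_i$, and $\mathbb E F^\pi(T)$ is the objective of HWX. Throughout, $\|\cdot\|$ is the Euclidean norm.

## 3. Fluid Benchmark and Regret

### 3.1 Fluid Relaxation

The *offered wait* $\omega\in[0,\infty]$ of an agent is the age at which it would be matched if its own patience were infinite. It is independent of that agent's patience $\tau$, and almost surely the agent is matched exactly when $\tau>\omega$. Given $\omega=w$, a type-$i$ agent is therefore matched with probability $\bar G_i(w)$ and has expected cost
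$$\kappa_i(w)=c_i\int_0^w\bar G_i(u)\,du+\gamma_iG_i(w).\tag{2}$$
Write $\kappa_i^\infty=\kappa_i(\infty)=c_i/\theta_i+\gamma_i$.

A *plan* consists of match rates $x\ge0$ and measures $a_i$ on $[0,\infty]$, of total mass $\lambda_i$, such that $\int\bar G_i\,da_i=(Mx)_i$. The fluid benchmark is
$$F^*=\max_{\text{plans}}\Big\{\langle r,x\rangle-\sum_i\int\kappa_i\,da_i\Big\}.\tag{3}$$

**Lemma 1 (Fluid Upper Bound).** *Every policy satisfies $\mathbb EF^\pi(T)\le sTF^*$. The maximum in (3) is attained by a plan in which each $a_i$ is supported on at most two points.*

The proof is in Appendix A.

### 3.2 Performance Measure

The *time-average regret* and its *all-time* version are
$$\mathcal R^\pi_{T,s}=sF^*-\frac{\mathbb EF^\pi(T)}T,\qquad \bar{\mathcal R}^\pi_{T,s}=\frac1T\sup_{0<t\le T}t\,\mathcal R^\pi_{t,s}.$$
In the supremum, the same policy is stopped at time $t$. If $F^*>0$, the approximation ratio is $1-\mathcal R^\pi_{T,s}/(sF^*)$. Bounded regret thus gives a ratio of $1-O(1/s)$.

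## 4. Main Results

### 4.1 Reduced Formulation and General Position Gap

We call the model **linear** if, for each $i$, either $c_i=0$ or $G_i$ is new better than used in expectation, meaning that $\int_w^\infty\bar G_i\le\bar G_i(w)/\theta_i$ for all $w$. This covers exponential patience and all increasing hazard rates.

In a linear model $\kappa_i(w)\ge\kappa_i^\infty G_i(w)$, with equality at $0$ and $\infty$. Plans supported on $\{0,\infty\}$ therefore suffice. With the adjusted rewards $\tilde r=r+M^\top\kappa^\infty$, we obtain
$$F^*+\langle\lambda,\kappa^\infty\rangle=\max_{x\ge0,\ Mx\le\lambda}\langle\tilde r,x\rangle=\min_{U\ge0,\ M^\top U\ge\tilde r}\langle\lambda,U\rangle.\tag{4}$$
This is the linear program of HWX.

Fix an optimal dual solution $U^*$. Type $i$ is *critical* if $U_i^*>0$, and match $m$ is *good* if $(M^\top U^*)_m=\tilde r_m$. Each $U_i^*$ is at most $\tilde r_{\max}=\max_m\tilde r_m$, since a larger coordinate could be lowered. Hence $\|U^*\|\le\sqrt n\,\tilde r_{\max}$.

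**Definition 1 (General Position Gap).** The instance has *gap* $\varepsilon\ge0$ if $U^*$ remains optimal when $\lambda$ is replaced by any $\hat\lambda$ with $\|\hat\lambda-\lambda\|\le\varepsilon$.

Gap $0$ is no assumption. A positive gap is the GPG condition of Wei et al. (2023) and HWX. It exists exactly when the optimal dual solution is unique, because the dual has finitely many vertices and $\lambda>0$. The dual is unbounded unless $\hat\lambda\ge0$, so $\varepsilon\le\min_i\lambda_i\le1/n$.

Our bounds are stated in terms of
$$\eta=\bar\theta+\frac1T,\qquad \Gamma=\min\Big\{\frac{\eta\sqrt n}{\varepsilon},\ \sqrt{n\eta s},\ s\Big\},\tag{5}$$
with $1/0=\infty$.

### 4.2 The Longest-Queue Policy

The policy of HWX considers only good matches. It matches an arrival to the longest nonempty critical queue among its good partners. If there is none, it uses a nonempty noncritical good partner. If that also fails, the arrival waits.

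**Theorem 1 (Average Regret Bound).** *In the base model with gap $\varepsilon\ge0$, the longest-queue policy satisfies, for all $s\ge1$ and $T>0$,*
$$\mathcal R^\pi_{T,s}\le\bar{\mathcal R}^\pi_{T,s}\le12\,\tilde r_{\max}\,\Gamma.$$

For comparison, Theorem 1 of HWX has order $\tilde r_{\max}\eta(n/\varepsilon)\log(n/\varepsilon)$. Their bound without GPG is $\tilde r_{\max}\eta\sqrt{ns/\theta_{\min}}$, where $\theta_{\min}=\min_i\theta_i$. The second term of $\Gamma$ is smaller by the factor $\sqrt{\eta/\theta_{\min}}$, and it stays finite as abandonment rates vanish.

### 4.3 Lower Bounds

**Theorem 2 (Matching Lower Bound).** *Let $n\ge4$, $0<\varepsilon\le1/(24n)$ and $\theta>0$. There is a bipartite instance of the base model with $n$ types, gap $\varepsilon$, $\tilde r_{\max}=1$ and $\theta_i=\theta$, in which every policy satisfies*
$$\bar{\mathcal R}^\pi_{T,s}\ge10^{-4}\,\Gamma\qquad\text{for all } s\ge1,\ T>0.$$
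*If $\theta T\ge1$, the same bound holds for $\mathcal R^\pi_{T,s}$.*

Thus the longest-queue policy is worst-case optimal up to an absolute constant. The range of $\varepsilon$ is the largest possible up to the factor $24$. Taking $\varepsilon$ small enough covers the case of no gap assumption.

The next result concerns every degenerate instance.

**Theorem 3 (Necessity of GPG).** *Suppose that patience is exponential, matches have any size, and the optimal dual solution in (4) is not unique. There is $c_0>0$ such that $\mathcal R^\pi_{T,s}\ge c_0\sqrt s$ for every policy and all $s,T\ge1$.*

For the longest-queue policy, changing the benchmark to the optimal policy does not remove the need for GPG.

**Proposition 1.** *There are a four-type instance of the base model and $c_0>0$ with the following property. For every optimal dual solution, all large $s$ and all $T\ge1$, the longest-queue policy earns at least $c_0T\sqrt s$ less in expectation than the optimal policy.*

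### 4.4 The Sum-of-Squares Policy

Both of our extensions use a *token system*. Each type has a pool of tokens. A token either represents an agent placed in the pool or is a dummy. It remains in the pool even if its agent abandons.

The policy places *orders*. A match order $m$ needs one token from each pool $i$ with $M_{im}=1$. A discard order needs one token from a single pool. Orders wait in a backlog and are executed as soon as all their pools are nonempty, with older orders and older tokens first.

An executed match order yields a real match if all its tokens represent agents who are still present. Agents whose tokens are consumed in any other way are never matched. Let $Z_i(t)$ be the number of tokens added to pool $i$ minus the number of orders placed that need pool $i$. This number can be negative.

**Algorithm 1** (threshold $\Theta\in\{1,2,\dots,\infty\}$). Upon a type-$i$ arrival:

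1. Add the agent to pool $i$.
2. Place a discard order for pool $i$ if $i$ is noncritical and $Z_i>0$, or if $i$ is critical and $Z_i>\Theta$.
3. While some good match has $\langle Z,M_m\rangle>\|M_m\|_1/2$, place an order for the first such match. Here $M_m$ is column $m$ of $M$.

Every order lowers the integer $\|Z\|^2$, so the loop ends.

**Theorem 4 (Multi-Way Matches).** *Consider a linear model with gap $\varepsilon\ge0$.*

*(a) With $\Theta=\infty$, Algorithm 1 has $\mathcal R^\pi_{T,s}\le48k\,\tilde r_{\max}\,\eta\sqrt n/\varepsilon$.*

*(b) If $s\ge k^2n\eta$ and $\Theta=\lceil\sqrt{s/(k^2n\eta)}\,\rceil$, it has $\mathcal R^\pi_{T,s}\le8k\,\tilde r_{\max}\sqrt{n\eta s}$.*

*Consequently, for all $s$ and $T$, some policy has regret at most $48k\,\tilde r_{\max}\Gamma$.*

### 4.5 The Tracking Policy

Outside the linear case, it can be optimal to let agents age before matching them. We impose the following regularity.

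**Assumption 1.** For some $\bar\tau_i\in(0,\infty]$, the density $g_i$ is positive and locally Lipschitz on $(0,\bar\tau_i)$ and vanishes beyond $\bar\tau_i$.

Examples are the phase-type, lognormal and finite-mean Lomax distributions, and the uniform distribution on $[0,\bar\tau_i]$.

Fix an optimal plan $(x,a)$ as in Lemma 1, and identify ages $w\ge\bar\tau_i$ with $\infty$. Set $\chi=1$ if some $a_i$ has an atom in $(0,\bar\tau_i)$, and $\chi=0$ otherwise. Call the plan *nondegenerate* if the submatrix of $M$ with rows $\{i:(Mx)_i=\lambda_i\}$ and columns $\{m:x_m>0\}$ has linearly independent rows.

**Routing.** A type-$i$ arrival receives planned age $w$ with probability $a_i(\{w\})/\lambda_i$.

- If $w=0$, it enters pool $i$ at once.
- If $w=\infty$, it enters pool $i$ at once when $a_i$ also has an atom at $0$. Otherwise it is never matched.
- Each atom $w\in(0,\bar\tau_i)$ has its own *line*, with a fixed cutoff $w_+\in(w,\bar\tau_i)$. A *request* moves into pool $i$ the oldest agent present in the line whose age is at most $w_+$. If there is no such agent, it adds a dummy.

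**Activities.** The following activities have columns $P_j$ and positive rates $z_j$.

| Activity | Column | Rate |
|---|---|---|
| match order $m$, if $x_m>0$ | $M_m$ | $x_m$ |
| discard order, if $a_i$ has atoms at $0$ and $\infty$ | $e_i$ | $a_i(\{\infty\})$ |
| request from the line $(i,w)$ | $-e_i$ | $a_i(\{w\})\bar G_i(w)$ |

Let $A^\circ(t)$ count the agents who enter pools on arrival, and let $s\varphi$ be its rate vector. Feasibility of the plan gives $Pz=\varphi$. We need a matrix $L$ with $PLe_i=e_i$ whenever $\varphi_i>0$.

If the plan is nondegenerate, such an $L$ exists. Each type with $0<(Mx)_i<\lambda_i$ has a column $\pm e_i$, the rows of fully matched types are independent on the match columns, and all other rows of $P$ vanish.

If the plan is degenerate, let $\delta=1/(2\sqrt s)$. Multiply the match rates by $1-\delta$, and give each type with $(Mx)_i>0$ an extra discard activity of rate $\delta(Mx)_i$. Then $Pz=\varphi$ still holds, and we let $Le_i$ be the unit vector of that extra activity.

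**Algorithm 2.** Let $\Pi$ be an independent Poisson process of rate $s$. Define, coordinatewise,
$$Y(t)=LA^\circ(t)+(z-L\varphi)\Pi(t),\qquad N(t)=\Big\lfloor\max_{u\le t}Y(u)\Big\rfloor.\tag{6}$$
Trigger activity $j$ once for each unit increase of $N_j$.

**Theorem 5 (General Patience).** *Under Assumption 1, there is a constant $C$, independent of $s$ and $T$, such that for all $s,T\ge1$ Algorithm 2 satisfies*
$$\mathcal R^\pi_{T,s}\le\begin{cases}C(1+\chi s/T)&\text{if the plan is nondegenerate,}\\ C(\sqrt s+\chi s/T)&\text{otherwise.}\end{cases}$$
*Every plan is nondegenerate when $\lambda$ lies outside a finite union of hyperplanes through the origin that depends only on $M$.*

When $F^*>0$, the long-run approximation ratio is therefore $1-O(1/s)$ for almost every $\lambda$. Theorems 2 and 3 show that the orders $1$ and $\sqrt s$ cannot be lowered in general. Appendix B.4 shows that the term $s/T$ cannot be dropped against this benchmark.

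The fluid program of Aveklouris et al. (2025) corresponds to one atom per type, because they serve each type in order of arrival. For Poisson arrivals, Theorem 5 thus gives a rate of convergence to a benchmark at least as large as theirs. Their results also allow renewal arrivals, which we do not treat.

## 5. Analysis of the Longest-Queue Policy

We express regret through queue lengths, establish a negative drift, and convert the drift into a bound valid at every time.

### 5.1 Regret and Queue Lengths

The following identity extends Proposition 2 of HWX to all policies.

**Lemma 2.** *With exponential patience, every policy and every optimal dual solution $U$ satisfy*
$$T\mathcal R^\pi_{T,s}=\langle U,\mathbb E[B(T)+q(T)]\rangle+\langle M^\top U-\tilde r,\mathbb EX(T)\rangle.\tag{7}$$
*Moreover, $\mathbb EB_i(T)=\theta_i\int_0^T\mathbb Eq_i(t)\,dt$.*

*Proof.* Here $\kappa_i(w)=\kappa_i^\infty G_i(w)$, so $\mathbb EF^\pi(T)=\langle\tilde r,\mathbb EX(T)\rangle-sT\langle\lambda,\kappa^\infty\rangle$. By (4), $T\mathcal R^\pi_{T,s}=\langle U,\mathbb EA(T)\rangle-\langle\tilde r,\mathbb EX(T)\rangle$. Substituting (1) gives (7). The last claim holds because $B_i$ has intensity $\theta_iq_i$. ∎

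### 5.2 Negative Drift Analysis

Let $q^+$ be $q$ with its noncritical coordinates set to zero, and put $f=\|q^+\|$.

**Proposition 2.** *Under the longest-queue policy, the expected change in $f^2$ at an arrival, given the state, is at most $1-2\varepsilon f$.*

*Proof.* An arrival waits only if no good partner is present. Hence no good match has both of its queues nonempty.

For each type $j$, let $\ell_j$ be the largest value of $q_i^+$ over its good partners $i$, with $\ell_j=0$ if it has none. Put $v=q^+-\ell$. If $\ell_j>0$ then $q_j=0$. So $q^+$ and $\ell$ have disjoint supports, and $\|v\|\ge f$.

A type-$j$ arrival changes $f^2$ by at most $2v_j+1$. If $\ell_j>0$, the change is $1-2\ell_j$. If the arrival takes a noncritical partner, the change is $0$ and $v_j=0$. If it waits, the change is at most $2q_j^++1$. It remains to show that $\langle\lambda,v\rangle\le-\varepsilon\|v\|$, and we may assume $v\ne0$.

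Every good match $(i,j)$ has $v_i+v_j\le0$. Indeed, if $q_i^+>0$, then $v_i=q_i$ and $v_j=-\ell_j\le-q_i$. The case $q_j^+>0$ is symmetric, and otherwise both terms are nonpositive. Also, $v_i>0$ only if $U_i^*>0$. Thus $U^*-tv$ is dual feasible for small $t>0$.

Since $U^*$ is optimal at $\hat\lambda=\lambda+\varepsilon v/\|v\|$, we get $\langle\hat\lambda,v\rangle\le0$. This is the required inequality. ∎

Abandonments of a critical type $i$ contribute $-\theta_iq_i(2q_i-1)\le-\theta_iq_i^2$ to the drift of $f^2$. Dynkin's formula therefore gives
$$\mathbb Ef(T)^2+2s\varepsilon\int_0^T\mathbb Ef(t)\,dt+\int_0^T\sum_i\theta_i\,\mathbb E\,q_i^+(t)^2\,dt\le sT.\tag{8}$$

### 5.3 Bound at a Fixed Time

**Lemma 3.** *Let $f\ge0$ be a function of a Markov jump process, with initial value $0$. Suppose that $f$ can increase only at arrivals, which occur at rate $s$. Suppose that its value after an arrival is at most some $\hat f\ge0$ with $|\hat f-f|\le1$ and*
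$$\mathbb E[\hat f^2-f^2\mid\text{state}]\le b-2\varepsilon f,$$
*where $b>0$ and $0<\varepsilon\le1$. Then $\mathbb Ef(t)\le(10+2b)/\varepsilon$ for all $t$.*

The proof is in Appendix B.1.

### 5.4 Proof of Theorem 1

The policy uses only good matches, so the last term of (7) vanishes. By Cauchy–Schwarz,
$$T\mathcal R^\pi_{T,s}\le\sqrt n\,\tilde r_{\max}\Big(\mathbb Ef(T)+\int_0^T\mathbb E\Big(\sum_i\theta_i^2q_i^+(t)^2\Big)^{1/2}dt\Big).$$

If $\varepsilon>0$, Lemma 3 with $b=1$ and (8) bound the parenthesis by
$$\frac{12}{\varepsilon}+\frac{\bar\theta T}{2\varepsilon}\le\frac{12\eta T}{\varepsilon}.$$
For any $\varepsilon\ge0$, Jensen's inequality and (8) bound it by
$$\sqrt{sT}+T\sqrt{\bar\theta s}\le T\sqrt{2\eta s}.$$
Finally, (7) and (1) give $T\mathcal R^\pi_{T,s}\le\langle U^*,\mathbb EA(T)\rangle\le\tilde r_{\max}sT$.

Hence $\mathcal R^\pi_{T,s}\le12\tilde r_{\max}\Gamma$. Since $T\Gamma$ is nondecreasing in $T$, the bound also holds for $\bar{\mathcal R}^\pi_{T,s}$. ∎

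## 6. Analysis of the Lower Bounds

### 6.1 Absorbing Arrival Fluctuations

An imbalance in arrivals must show up in queues, abandonments or matches. Below, $|v|$ denotes the coordinatewise absolute value.

**Lemma 4.** *For every policy, every $v\in\mathbb R^n$ and every $0<h\le T/2$,*
$$\frac T2\,\mathbb E|\langle v,A(h)\rangle|\le2\int_0^T\langle|v|,\mathbb Eq(t)\rangle\,dt+h\langle|v|,\mathbb EB(T)\rangle+h\langle|M^\top v|,\mathbb EX(T)\rangle.\tag{9}$$
*If $\langle v,\lambda\rangle=0$ and $\|v\|_\infty\le1$, then with $\sigma^2=sh\sum_i\lambda_iv_i^2$,*
$$\mathbb E|\langle v,A(h)\rangle|\ge\tfrac12\min\{\sigma^2,\sigma\}.\tag{10}$$

*Proof.* Take the increment of (1) over $(t,t+h]$, pair it with $v$, and apply the triangle inequality. Take expectations and integrate over $t\in[0,T-h]$. Each abandonment or match is counted for a set of $t$ of measure at most $h$, which gives (9).

The centered compound Poisson variable $S=\langle v,A(h)\rangle$ has $\mathbb ES^2=\sigma^2$ and $\mathbb ES^4\le\sigma^2+3\sigma^4$. Hölder's inequality gives $\mathbb E|S|\ge\sigma^2/\sqrt{1+3\sigma^2}$, which implies (10). ∎

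### 6.2 Proof of Theorem 2

**The instance.** Take $p=\lfloor n/2\rfloor-1\ge n/5$ pairs of types $(j,j')$. Call the remaining two or three types *hubs*. Each hub has rate $\sqrt n\,\varepsilon$, so their total rate is $\mu\le3\sqrt n\,\varepsilon\le1/16$. Each paired type has rate $(1-\mu)/(2p)\ge\varepsilon$.

The match $(j,j')$ earns $1$. The first hub can be matched with every $j$, and the other hubs with every $j'$, for reward $1/2$. All costs are zero.

Let $U^*$ equal $1/2$ on paired types and $0$ on hubs. It is feasible, and every match is good. If $\|\hat\lambda-\lambda\|\le\varepsilon$, then $\hat\lambda\ge0$ and $\|\hat\lambda-\lambda\|_1\le\sqrt n\,\varepsilon$. Every hub $i$ therefore satisfies
$$\sum_j|\hat\lambda_j-\hat\lambda_{j'}|\le\sqrt n\,\varepsilon-|\hat\lambda_i-\lambda_i|\le\hat\lambda_i.$$
So all paired types can be fully matched, first within pairs and then with hubs. By complementary slackness, $U^*$ is optimal at $\hat\lambda$. The instance has gap $\varepsilon$.

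**The bound.** Let $Q$ and $B^\circ$ be the total queue length and total abandonments of the paired types. By (7), $2t\mathcal R^\pi_{t,s}=\mathbb E[Q(t)+B^\circ(t)]$.

Put $D=2T\bar{\mathcal R}^\pi_{T,s}$. If $\theta T\ge1$, we may instead put $D=2T\mathcal R^\pi_{T,s}$. In either case, Lemma 2 gives
$$\mathbb EB^\circ(T)\le D,\qquad\int_0^T\mathbb EQ(t)\,dt\le D\min\{T,1/\theta\}\le2D/\eta.$$

Choose
$$y=\min\Big\{\frac s{2\eta},\frac p{64\mu^2}\Big\},\qquad h=\frac ys,\qquad\psi=\min\{y,\sqrt{py}\}.$$
Then $h\le1/(2\eta)\le T/2$ and $\mu y\le\psi/8$.

Apply Lemma 4 to $v=e_j-e_{j'}$, for which $\sigma^2=(1-\mu)y/p$, and sum over $j$. Only hub matches appear in the last term of (9), and their expected number is at most $\mu sT$. We obtain
$$\frac{15}{64}T\psi\le\frac{9D}{2\eta}+\mu yT\le\frac{9D}{2\eta}+\frac{T\psi}8.$$
Thus $D/(2T)\ge7\eta\psi/576$. Finally,
$$\eta\psi=\min\Big\{\frac s2,\sqrt{\frac{p\eta s}2},\frac{\eta p}{8\mu}\Big\}\ge\frac\Gamma{120},$$
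and $7/(576\cdot120)>10^{-4}$. ∎

### 6.3 Proof of Theorem 3

Let $U\ne U'$ be optimal and put $v=U-U'$, so that $\langle v,\lambda\rangle=0$. We have $|v|\le U+U'$ and $|M^\top v|\le(M^\top U-\tilde r)+(M^\top U'-\tilde r)$. Adding (7) for $U$ and for $U'$ gives
$$2T\mathcal R^\pi_{T,s}\ge\langle|v|,\mathbb EB(T)\rangle+\langle|M^\top v|,\mathbb EX(T)\rangle.$$
With $h=1/2$, the right side of (9) is therefore at most $(4/\theta_{\min}+1)T\mathcal R^\pi_{T,s}$. By (10), applied to $v/\|v\|_\infty$, its left side is at least a positive constant times $T\sqrt s$. ∎

## 7. Analysis of the Token Policies

### 7.1 From Orders to Matches

Let $K(t)$ be the number of tokens in all pools, $O(t)$ the number of backlogged orders, and $D(t)$ the number of dummies created so far. Let $\beta_i$ be the minimum of $\bar G_i(w_+)$ over the lines of type $i$, with $\beta_i=1$ if there are none. Put $\beta=\min_i\beta_i$.

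Define the *booked value* $F^{\rm bk}$ as follows.

- Each match order placed by time $T$ earns $r_m$.
- Each discard order placed by time $T$ costs $\kappa_i^\infty/\beta_i$.
- An agent who enters a pool costs $c_i$ times its age at entry.
- Any other agent costs $c_i\tau+\gamma_i$.

**Lemma 5.** *Under Algorithms 1 and 2, $O\le\|Z\|_1$ and $K\le k\|Z\|_1$ at all times. Moreover,*
$$\mathbb EF^\pi(T)\ge\mathbb EF^{\rm bk}-\frac{\tilde r_{\max}}{\beta^2}\,\mathbb E\Big[3\bar\theta\int_0^TK(t)\,dt+K(T)+O(T)+D(T)\Big].\tag{11}$$

The proof is in Appendix B.2.

### 7.2 Proof of Theorem 4

Here $\beta=1$ and $D=0$. Let $N^{\rm m}$ and $N^{\rm d}$ count the match and discard orders placed by time $T$. Then $MN^{\rm m}+N^{\rm d}=A(T)-Z(T)$. All match orders are good, so
$$F^{\rm bk}=\langle U^*-\kappa^\infty,A(T)-Z(T)\rangle-\langle U^*,N^{\rm d}\rangle.$$
Let $N^+$ be the number of discard orders for critical types. Since $|U_i^*-\kappa_i^\infty|\le\tilde r_{\max}$, (4) and Lemma 5 give
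$$T\mathcal R^\pi_{T,s}\le\tilde r_{\max}\Big(\mathbb EN^++3k\eta T\sup_{t\le T}\mathbb E\|Z(t)\|_1\Big).\tag{12}$$

Between arrivals, $\langle Z,u\rangle\le\|u\|_1/2$ whenever $u$ is a good column of $M$ or the unit vector of a noncritical type. For $Z\ne0$, put $\hat\lambda=\lambda+\varepsilon Z/\|Z\|$. By complementary slackness at $\hat\lambda$, this vector is a nonnegative combination of such vectors $u$. Hence
$$\langle Z,\hat\lambda\rangle\le\tfrac12\|\hat\lambda\|_1\le\tfrac12(1+\varepsilon\sqrt n)\le1.$$
Before any orders are placed, an arrival therefore raises $\|Z\|^2$ in expectation by
$$2\langle Z,\lambda\rangle+1\le3-2\varepsilon\|Z\|.\tag{13}$$
This also holds for $Z=0$. Orders only lower $\|Z\|$.

*(a)* We have $N^+=0$ and may assume $\varepsilon>0$. Lemma 3 with $b=3$ gives $\mathbb E\|Z(t)\|_1\le16\sqrt n/\varepsilon$. Substitute this in (12).

*(b)* A critical discard lowers $\|Z\|^2$ by at least $2\Theta$, so (13) gives $\mathbb EN^+\le3sT/(2\Theta)$.

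After step 2, all coordinates of $Z$ are at most $\Theta$. An order for $m$ requires $\langle Z,M_m\rangle>0$, so each coordinate it lowers exceeds $-(k-1)\Theta$ beforehand. Thus $|Z_i|\le(k-1)\Theta$ between arrivals. By (12) and the choice of $\Theta$,
$$\mathcal R^\pi_{T,s}\le\tilde r_{\max}\Big(\frac{3s}{2\Theta}+3k^2n\eta\Theta\Big)\le8k\,\tilde r_{\max}\sqrt{n\eta s}.$$

Finally, never matching has regret $s\langle U^*,\lambda\rangle\le\tilde r_{\max}s$. If $s<k^2n\eta$, this is also at most $k\tilde r_{\max}\sqrt{n\eta s}$. The best of the three policies gives the last claim. ∎

### 7.3 Proof of Theorem 5

Let $J_s=1$ if the plan is nondegenerate, and $J_s=\sqrt s$ otherwise. Constants $C$ do not depend on $s$ or $T$.

The process $Y$ jumps at the epochs of $A^\circ$ and $\Pi$. These form a Poisson process of rate $\Lambda s$, where $\Lambda=1+\sum_i\varphi_i\le2$. The jumps of $Y_j$ are i.i.d., are bounded uniformly in $s$, and have mean $z_j/\Lambda\ge1/(CJ_s)$.

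We use the inequality of Kingman (1962): a random walk started at $0$, whose increments have mean $-m<0$ and variance $\sigma^2$, has expected supremum at most $\sigma^2/(2m)$. By time reversal, it bounds the mean of $\max_{u\le t}Y_j(u)-Y_j(t)$. The excess $H=N-Y$ therefore satisfies
$$H_j(t)>-1,\qquad\mathbb E|H_j(t)|\le CJ_s.\tag{14}$$
Since $PY=A^\circ$, we have $Z=A^\circ-PN=-PH$. Hence $\mathbb E\|Z(t)\|_1\le CJ_s$.

The next lemma, proved in Appendix B.3, controls the lines.

**Lemma 6.** *Consider a line of type $i$ with planned age $w$ and mass $a=a_i(\{w\})$. It creates at most $C(s+J_sT)$ dummies in expectation. The expected booked cost of its agents is at most $saT\kappa_i(w)+C(s+J_sT)$.*

By (14), $\mathbb EN_j(T)$ is within $CJ_s$ of $sz_jT$. Regular discards occur only in pools with $\beta_i=1$, so they are booked at the planned cost $\kappa_i^\infty$. Agents set aside on arrival also have this expected cost. In the degenerate case, the reduced match rates and extra discards lose at most a further $C\delta sT\le CJ_sT$.

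Together with Lemma 6, these facts give $\mathbb EF^{\rm bk}\ge sTF^*-C(J_sT+\chi s)$. The error term in (11) is also at most $C(J_sT+\chi s)$. Dividing by $T$ proves the regret bounds.

For the last claim, consider each of the finitely many submatrices of $M$ with dependent rows, and fix one nonzero dependence vector $v$ for it, extended by zeros. If a plan is degenerate, the corresponding $v$ satisfies $\langle v,\lambda\rangle=\langle v,Mx\rangle=0$. ∎

## 8. Conclusion

For two-way matching with exponential patience, the optimal worst-case all-time regret has order $\tilde r_{\max}\Gamma$, and the longest-queue policy attains it. Bounded regret is achievable exactly when the optimal dual solution is unique. The order $\tilde r_{\max}\Gamma$ extends to all linear models with bounded match size. Bounded long-run regret extends to general regular patience distributions for almost all arrival rates.

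Some questions remain. We do not know whether the factor $k$ in Theorem 4 is necessary, and we have not optimized the constant in Theorem 5. When $\chi=1$, a guarantee of $1-O(1/s)$ at a fixed horizon would require a time-dependent benchmark, and we do not prove one.

## Appendix A. Fluid Upper Bound

*Proof of Lemma 1.* Let $sT\,a_i(\cdot)$ be the expected number of type-$i$ agents who arrive by time $T$ and whose offered wait lies in the given set. Put $x=\mathbb EX(T)/(sT)$. By (2) and the independence of $\omega$ and $\tau$, the pair $(x,a)$ is a plan of value $\mathbb EF^\pi(T)/(sT)$.

The point $\lambda_i^{-1}(\int\bar G_i\,da_i,\int\kappa_i\,da_i)$ ranges over the convex hull of the compact planar curve $\{(\bar G_i(w),\kappa_i(w)):w\in[0,\infty]\}$. The maximum is thus attained, at a point on the lower boundary of each hull. Such a point is a convex combination of two points of the curve. ∎

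## Appendix B. Supplementary Proofs

### B.1 Proof of Lemma 3

Put $u=(f^2+b^2/\varepsilon^2)^{1/2}$, and define $\hat u$ from $\hat f$ in the same way. Then $\Delta=\hat u-u$ satisfies $|\Delta|\le1$. By concavity of the square root,
$$\mathbb E[\Delta\mid\text{state}]\le\frac{b-2\varepsilon f}{2u}\le\begin{cases}-\varepsilon/3,&f\ge b/\varepsilon,\\ \varepsilon/2,&f<b/\varepsilon.\end{cases}$$
Let $\alpha=\varepsilon/6$ and $V=e^{\alpha u}$, and let $\mathcal L$ be the generator. Jumps other than arrivals do not increase $V$, and $e^y\le1+y+y^2$ for $|y|\le1$.

In the first case, this gives $\mathcal LV\le-s\alpha^2V$. In the second case, it gives $\mathcal LV\le4s\alpha^2V$, and there $V\le e^{\sqrt2b/6}$. Hence
$$\mathcal LV\le-s\alpha^2V+5s\alpha^2e^{\sqrt2b/6}.$$
Dynkin's formula applies because $f$ is at most the Poisson number of arrivals. Since $V(0)=e^{b/6}$, Grönwall's inequality gives $\mathbb EV(t)\le5e^{\sqrt2b/6}$. By Jensen's inequality,
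$$\mathbb Ef(t)\le\frac{6\ln5+\sqrt2\,b}{\varepsilon}\le\frac{10+2b}{\varepsilon}.\qquad∎$$

### B.2 Proof of Lemma 5

The content of pool $i$ equals $Z_i$ plus the number of backlogged orders that need it. Each backlogged order needs some empty pool, and an empty pool $i$ is needed by exactly $-Z_i$ of them. Thus $O\le\sum_i\max(-Z_i,0)$. It follows that $K\le\sum_iZ_i+kO\le k\|Z\|_1$.

The evolution of tokens and orders does not depend on abandonments that occur after entry into a pool. Condition on this evolution, including arrival and entry times. The pooled agents then have independent patience times, each distributed as $\tau$ given that $\tau$ exceeds the entry age. This has two consequences for a pooled type-$i$ agent:

- If it is never matched, its expected cost beyond the entry charge is at most $\kappa_i^\infty/\beta_i$.
- If its token spends time $y$ in the pool, it abandons during that time with probability at most $\bar\theta y/\beta$.

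Consider an executed match order $m$ without dummies. Its shortfall from the booked value is at most the sum of $c_iy$ over its agents, plus a charge for each agent who abandons in the pool. This charge consists of $r_m$, that agent's penalty, and the full remaining costs of the other agents. By independence, its conditional mean is at most $\tilde r_{\max}/\beta$.

The density bound gives $1/\theta_i\ge1/(2\bar\theta)$, so $c_i\le2\bar\theta\tilde r_{\max}$. The expected shortfall of the order is therefore at most $3\bar\theta\tilde r_{\max}\beta^{-2}\sum y$. The sum of $y$ over all tokens is $\int_0^TK$.

A match order containing a dummy, an order unexecuted at time $T$, and a token left at time $T$ each cause expected shortfall at most $\tilde r_{\max}/\beta$. Executed discard orders cause none. Summing proves (11). ∎

### B.3 Proof of Lemma 6

We drop the type index. Write $N$, $Y$ and $H$ for the coordinates belonging to this line's requests, and $D$ for its number of dummies. The request process is independent of the line's arrivals and patience times.

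**Step 1: the age process.** Set $W(0)=0$. Between requests, let $W$ increase at unit rate until it reaches $w_+$, where it stays. At a request, reset $W$ to the age of the agent taken, or to $0$ if a dummy is created.

Agents who arrived before $t-W(t)$ have been taken, have abandoned, or are too old. Later arrivals have not yet affected $W$. By the strong Markov and marking properties of the Poisson process, the ages of the later arrivals who are still present form a Poisson process on $[0,W]$ with intensity $sa\bar G$.

Put $\Phi(u)=sa\int_0^u\bar G$. A request then replaces $\Phi(W)$ by $\max(\Phi(W)-E,0)$, where $E$ is a fresh exponential variable of mean one. It creates a dummy exactly when $E>\Phi(W)$.

**Step 2: a drift bound.** Let $V=\Phi(W)-\Phi(w)+H$. At an epoch, $Y$ jumps by some $\xi$ and $\nu$ requests are made, where $|\xi|,\nu\le C$ and $\mathbb E\xi=a\bar G(w)/\Lambda$.

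Let $S$ be the sum of the $\nu$ exponential variables, and put $\Omega=\max(S-\Phi(W),0)$. By memorylessness, $\mathbb E\Omega$ equals the expected number of dummies created at this epoch. All expectations in this step are conditional on the current state.

Write primes for values after the epoch. Then $V'=V+\Delta+\Omega$, where $\Delta=\nu-S-\xi$ has mean $-\mathbb E\xi$ and bounded second moment. Also,
$$V'^2=(V+\Delta)^2+2\Omega V'-\Omega^2.$$
When $\Omega>0$ we have $V'=H'-\Phi(w)$. Since $\Omega\le S$ and $|H'|\le|H|+C$,
$$\mathbb EV'^2-V^2\le-\frac{2Va\bar G(w)}\Lambda+C(1+|H|)-2\Phi(w)\,\mathbb E\Omega.$$

Between epochs, $V^2$ has derivative $2saV\bar G(W)\mathbf 1\{W<w_+\}$. This is at most $2saV\bar G(W)+2sa$, because $V>-1$ when $W=w_+$. Writing $\iota=\Lambda s\,\mathbb E\Omega$ for the intensity of $D$, we obtain
$$\mathcal LV^2\le2sa\big(\Phi(W)-\Phi(w)\big)\big(\bar G(W)-\bar G(w)\big)+Cs(1+|H|)-2\Phi(w)\iota.$$

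For $W\in[0,w_+]$, we have $|\Phi(W)-\Phi(w)|\ge sa\bar G(w_+)|W-w|$. We also have $|\bar G(W)-\bar G(w)|\ge|W-w|/C$, because $g$ is continuous and positive at $w$. The two differences have opposite signs, so the first term is at most $-s^2(W-w)^2/C$.

Finally, $\Phi(w)\ge s/C$ and $V(0)^2\le Cs^2$. Integrating, using (14) and dividing by $s$ yields
$$s\int_0^T\mathbb E(W(t)-w)^2\,dt+\mathbb ED(T)\le C(s+J_sT).\tag{15}$$
This proves the first claim.

**Step 3: the cost.** Let $\omega$ be the age at which an agent of the line would enter the pool if its patience were infinite, with $\omega=\infty$ if it would not enter by time $T$. Given $\omega$, it enters with probability $\bar G(\omega)$ and has expected booked cost $\kappa(\omega)$. Define
$$\zeta=-\frac{\kappa'(w)}{g(w)},\qquad e(u)=\kappa(u)-\kappa(w)-\zeta\big(\bar G(u)-\bar G(w)\big).\tag{16}$$
The function $e$ is bounded, has a Lipschitz derivative near $w$, and satisfies $e(w)=e'(w)=0$. Thus $e\le C\psi$ on $[0,\infty]$, where $\psi(u)=(\min(u,w_+)-w)^2$.

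Sum (16) over the agents of the line. Their expected booked cost is at most
$$saT\kappa(w)+\zeta\big(\mathbb E[N(T)-D(T)]-saT\bar G(w)\big)+C\,\mathbb E\sum\psi(\omega).$$
The middle term is at most $C(s+J_sT)$, by (14) and (15).

For the last term, let $\omega(v)$ be the entry age of an additional, infinitely patient agent arriving at time $v$. The Mecke formula (Last and Penrose 2017, Theorem 4.1) gives
$$\mathbb E\sum\psi(\omega)=sa\,\mathbb E\int_0^T\psi(\omega(v))\,dv.$$
The added agent does not affect $W$ until the nondecreasing front $t-W(t)$ reaches $v$. If the front jumps over $v$ at time $t$, then $\omega(v)=t-v$. If it crosses $v$ while $W=w_+$, or has not reached $v$ by time $T$, then $\omega(v)=\infty$.

Put $\Psi(u)=\int_0^u\psi$. The points $v$ that are jumped over contribute the sum of the downward jumps of $\Psi(W)$. Since $\Psi(W(0))=0$ and $\Psi\ge0$, this sum is at most $\int_0^T\psi(W)\mathbf 1\{W<w_+\}\,dt$. The other points contribute $\psi(w_+)\big(\int_0^T\mathbf 1\{W=w_+\}\,dt+W(T)\big)$. Therefore
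$$\int_0^T\psi(\omega(v))\,dv\le\int_0^T(W(t)-w)^2\,dt+C,$$
and (15) completes the proof. ∎

### B.4 The Term $s/T$

Take two types with $\lambda_1>\lambda_2$ and a single match of reward $r>0$. Type 2 has no costs. Type 1 has $c_1>0$ and a strictly decreasing hazard rate, for example a nontrivial mixture of two exponentials.

Then $\kappa_1$ is a strictly convex decreasing function of $\bar G_1$. The optimal plan has $x=\lambda_2$ and gives type 1 a single atom $w$, with $\lambda_1\bar G_1(w)=\lambda_2$. In (16) we have $\zeta<0$, and $e$ is positive except at $w$. For every policy,
$$T\mathcal R^\pi_{T,s}=(r-\zeta)\big(s\lambda_2T-\mathbb EX(T)\big)+\mathbb E\sum e(\omega),$$
where the sum runs over the offered waits of type-1 agents.

The first term is nonnegative. An agent arriving after time $T-w/2$ has $\omega\in[0,w/2]\cup\{\infty\}$, and $e$ has a positive minimum on this set. Hence $\mathcal R^\pi_{T,s}\ge c_0s/T$ for some $c_0>0$ and all $T\ge w/2$.

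## Appendix C. Proof of Proposition 1

Take types $1,2,3,4$, each with $\lambda_i=1/4$, $\theta_i=1$ and no costs. Let $r_{12}=1$ and $r_{13}=r_{24}=1/2-\delta$, where $0<\delta\le1/4$. Then $F^*=1/4$.

Every optimal dual solution has $U_3=U_4=0$, $U_1+U_2=1$ and $U_1,U_2\ge1/4$. At most one of $(1,3)$ and $(2,4)$ is good, so by symmetry assume that $(2,4)$ is not. Under the longest-queue policy, increments over $(t,t+1/2]$ then satisfy
$$\max(\Delta A_2-\Delta A_1,0)\le q_1(t)+q_2(t+1/2)+\Delta B_2.$$
By symmetry of $\Delta A_2-\Delta A_1$ and (10), the left side has mean at least $\sqrt s/16$. Integrating over $t\in[0,T-1/2]$ and using Lemma 2 gives
$$\frac{T\sqrt s}{32}\le\mathbb EB_1(T)+\frac32\mathbb EB_2(T)\le6T\mathcal R^\pi_{T,s}.$$
So the longest-queue policy has regret at least $\sqrt s/192$.

Now let $s\ge1/\delta$. Admit each agent of type 3 or 4 with probability $u=(\delta s)^{-1/2}$. On the admitted agents, run the longest-queue policy designed for the rewards with $\delta=0$.

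The thinned market has the same fluid value $s/4$. After normalization, its hubs 3 and 4 have rates at least $u/4$, so the argument of Section 6.2 gives gap $u/8$. For the rewards with $\delta=0$, Theorem 1 bounds the regret by $384/u$. The true rewards are lower by $\delta$ per hub match, which costs at most $\delta us/2$ per unit time.

This policy thus has regret at most $385\sqrt{\delta s}$. Fixing $\delta$ with $385\sqrt\delta\le1/384$ proves the proposition with $c_0=1/384$. ∎
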